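\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Dic}{\mathrm{Dic}}
\newcommand{\Dih}{\mathrm{Dih}}

\begin{document}
\title{A short proof of Deligeorgaki's theorem on smallest graphs with given group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha(G)$ be the least order of a graph whose automorphism group is the finite group $G$. Deligeorgaki showed that $\alpha(G)\le|G|$ apart from four infinite families and 17 small groups, and gave $\alpha(G)$ for each exception. We give a shorter proof of the whole theorem. It needs neither a computer nor Arlinghaus' theory of minimal graphs with abelian group.
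\end{abstract}
\maketitle

\section{Introduction}

By Frucht's theorem \cite{Fru}, each finite group $G$ is isomorphic to the automorphism group of a finite graph. Write $\alpha(G)$ for the least number of vertices of such a graph. Babai \cite{Bab} proved that $\alpha(G)\le 2|G|$ unless $G$ is $C_3$, $C_4$ or $C_5$. Exact values for cyclic groups go back to Sabidussi \cite{Sab} and Meriwether, and Arlinghaus \cite{Arl} treated all abelian groups. Generalised quaternion, dicyclic and hamiltonian groups are studied in \cite{GGL}, \cite{Hus} and \cite{SM}, respectively. Deligeorgaki \cite{Del} found all groups with $\alpha(G)>|G|$, and it is her theorem that we reprove.

Put $f(2)=2$, and for a power $q>2$ of a prime $p$ put
\[
f(q)=q+p\lceil 6/p\rceil .
\]
Thus $f(q)$ is $q+6$ for $p=2,3$, it is $q+10$ for $p=5$, and it is $q+p$ for $p\ge7$. Let $\Dic_m$ and $Q_{2^r}$ be the dicyclic group of order $4m$ and the generalised quaternion group of order $2^r$, and let
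\[
G_{16}=\la x,b\mid x^4=b^4=1,\ bxb^{-1}=x^{-1}\ra,\qquad
M_{16}=\la a,b\mid a^8=b^2=1,\ bab=a^5\ra .
\]

\begin{thm}[Deligeorgaki]\label{main}
A finite group $G$ of order $n$ satisfies $\alpha(G)\le n$ except in the following cases, in each of which $\alpha(G)>n$.
\begin{enumerate}[$i)$]
\item $G=C_q$ for a prime power $q>2$, and $\alpha(G)=f(q)$.
\item $G=C_{2p}$ for an odd prime $p$, and $\alpha(G)=f(p)+2$.
\item $G=Q_{2^r}$ with $r\ge3$, and $\alpha(G)=2n$.
\item $G=Q_{2^r}\times C_2$ with $r\ge3$, and $\alpha(G)=n+2$.
\item $G$ and $\alpha(G)$ appear in Table \ref{tab}.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\caption{The 17 small exceptions.}\label{tab}
\begin{tabular}{|c|c|}
\hline
$G$ & $\alpha(G)$\\ \hline\hline
$C_{12},\ C_{15},\ C_{20},\ C_{21}$ & $18,\ 21,\ 25,\ 23$\\ \hline
$C_2\times C_4,\ C_3^2,\ C_4^2,\ C_5^2$ & $12,\ 18,\ 20,\ 30$\\ \hline
$C_2^2\times C_3,\ C_2\times C_3^2$ & $13,\ 20$\\ \hline
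$\Dic_3,\ \Dic_5,\ \Dic_6,\ Q_8\times C_3$ & $17,\ 23,\ 25,\ 25$\\ \hline
$G_{16},\ M_{16},\ A_4$ & $18,\ 18,\ 16$\\ \hline
\end{tabular}
\end{table}

The proof in \cite{Del} rests on the classification of groups with a graphical regular representation (the GRR-Theorem), Babai's bound, Arlinghaus' memoir and computations in GAP. We keep the first two and remove the others. There are two main simplifications. First, one operation on graphs adjoins a cyclic normal subgroup at a fixed cost (Lemma \ref{attach}). It yields the bound for generalised dicyclic groups and, at the same time, optimal graphs for all the exceptions among them. Second, in every exceptional group other than $A_4$ and $M_{16}$ all involutions are central. Two lemmas that produce a non-central involution (Lemmas \ref{centre} and \ref{twist}) reduce nearly all the lower bounds to counting orbit sizes.

Several ingredients are borrowed. Reflecting orbits to obtain an unwanted automorphism is the method of \cite{Sab,Arl}, and our linked orbits are the adjacent orbits of Grech and Kisielewicz \cite{GK}. The graphs for cyclic groups are of a familiar type; for $d=4$, Construction \ref{cyc} is the graph of Daugulis \cite{Dau} with a clique added. From \cite{Del} we take the splitting of a generalised dicyclic group and the idea of joining two graphs half to half, which grew out of a suggestion of Liebeck. The parity trick used for $\Dic_7$, the map in Lemma \ref{twist}, the case division for $A_4$ and, in condensed form, the treatment of $M_{16}$ also come from \cite{Del}. The argument for a regular orbit of $A_4$ is modelled on that of Watkins \cite{Wat}.

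Section 2 states the two results that we quote. Section 3 deals with abelian groups. For non-abelian groups, Section 4 proves $\alpha(G)\le|G|$ outside the exceptions, and Section 5 determines $\alpha(G)$ for the exceptions.

\section{Background}

Graphs are finite and simple. Adjacency is written $\sim$, and $\G[X]$ is the subgraph induced on $X$. A graph and its complement have the same automorphisms, and one of them is connected. An orbit is \emph{regular} if its stabilisers are trivial. A vertex fixed by a group is adjacent to all or none of the vertices in each other orbit, so such vertices can be ignored when we construct a map that preserves every orbit.

Let $A$ be an abelian group of exponent greater than $2$ with an involution $z$. The \emph{generalised dicyclic} group $\Dic(A,z)$ is the extension $\la A,b\ra$ of $A$ of index $2$ in which $b^2=z$ and $b$ inverts $A$. Every element outside $A$ has square $z$. Hence all involutions lie in $A$ and are central.

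A \emph{GRR} of $G$ is a graph whose automorphism group is isomorphic to $G$ and acts regularly on the vertices. A group with a GRR satisfies $\alpha(G)\le|G|$.

\begin{theorem}[GRR-Theorem; Hetzel \cite{Het}, Godsil \cite{God}]\label{grr}
The finite groups without a GRR are the abelian groups of exponent greater than $2$, the generalised dicyclic groups, and
\[
C_2^2,\ C_2^3,\ C_2^4,\ D_6,\ D_8,\ D_{10},\ A_4,\ M_{16},\ Q_8\times C_3,\ Q_8\times C_4,\ \Dih(C_3^2),\ P_{16},\ H_{27}.
\]
\end{theorem}

Here $D_{2m}$ is dihedral of order $2m$, $\Dih(C_3^2)$ is the extension of $C_3^2$ by inversion, and $H_{27}$ is the non-abelian group of order $27$ and exponent $3$. The group
\[
P_{16}=\la a,b,c\mid a^2=b^2=c^2=1,\ abc=bca=cab\ra
\]
is the Pauli group. It consists of the $2\times2$ monomial matrices whose non-zero entries are fourth roots of unity with ratio $\pm1$.

\begin{theorem}[Babai \cite{Bab}]\label{babai}
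If $G$ is not $C_3$, $C_4$ or $C_5$, then $\alpha(G)\le2|G|$.
\end{theorem}

We need Theorem \ref{babai} only for $Q_{2^r}$. The number $6$ in the definition of $f$ comes from the next observation. A \emph{reflection} of $\Z_m$ is a map $i\mapsto c-i$.

\begin{lemma}\label{subsets}
If $m\le5$, every subset of $\Z_m$ is preserved by a reflection. If $m\ge6$, the set $\{0,1,3\}$ is preserved by no reflection and no non-trivial translation.
\end{lemma}
\begin{proof}
For $m\le5$, the subset or its complement has at most two elements. For $m\ge6$, the gaps $1$, $2$, $m-3$ are distinct.
\end{proof}

\section{Proof of Theorem \ref{main}: abelian groups}

We begin with the upper bounds.

\begin{construction}\label{cyc}
Let $d\ge3$ divide $n$, where $n$ is odd if $d\in\{3,5\}$. To the $n$-cycle on $\Z_n$ add vertices $y_j$, $j\in\Z_d$. If $d\ge6$, join $y_j$ to every $k$ with $k-j\equiv0,1,3\pmod d$.

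If $d\le5$, join $y_j$ to every $k$ with $k-j\equiv0,1\pmod d$. In this case let $p$ be the prime dividing $d$, add vertices $w_j$, $j\in\Z_p$, and join $w_j$ to every $k$ and every $y_k$ with $k\equiv j\pmod p$. If $d=4$, also make the $y_j$ a clique.
\end{construction}

\begin{lemma}\label{cyclem}
This graph has automorphism group $C_n$. In particular $\alpha(C_q)\le f(q)$ for every prime power $q$, $\alpha(C_{12})\le18$ and $\alpha(C_{15})\le21$.
\end{lemma}
\begin{proof}
Adding $1$ to all labels is an automorphism. Let $t=n/d$. The vertices of the cycle have valency $5$. If $d\ge6$, then $y_j$ has valency $3t$. The valencies of $y_j$ and $w_j$ are $2t+1$ and $t+1$ if $d\in\{3,5\}$, where $t$ is odd, and $2t+4$ and $2t+2$ if $d=4$. So an automorphism preserves each class of vertices, and it is determined by its action on the cycle.

It remains to exclude a reflection $k\mapsto c-k$. For $d\ge6$ Lemma \ref{subsets} does this. For $d\le5$ the reflection would send the adjacent vertices $y_j,w_j$ to the non-adjacent vertices $y_{c-j-1},w_{c-j}$.

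For $q=p^r>2$ take $d=p$ if $p$ is odd and $d=4$ otherwise. For $q=2$ use $K_2$. For $C_{12}$ and $C_{15}$ take $d=6$ and $d=3$.
\end{proof}

\begin{lemma}\label{product}
For every finite group $H$ and prime power $q$, we have $\alpha(H\times C_q)\le\alpha(H)+f(q)$.
\end{lemma}
\begin{proof}
Let $\G_1$ and $\G_2$ realise $H$ and $C_q$ on $\alpha(H)$ and $f(q)$ vertices. Then $\G_2$ is not self-complementary. Indeed, for even $q$ we have $f(q)\equiv2\pmod4$, so the number of pairs of vertices is odd. For odd $q$, if $\theta$ were an isomorphism to the complement, then $\theta^q$ would be one with square $1$, and it would map some pair of vertices to itself.

Taking complements, we may therefore assume that $\G_1\not\cong\G_2$ and that one of the two graphs is connected and has at least as many vertices as the other. Their disjoint union has group $H\times C_q$.
\end{proof}

\begin{proposition}\label{abup}
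Every abelian group $G$ not listed in Theorem \ref{main} satisfies $\alpha(G)\le|G|$. For the listed ones, $\alpha(G)$ is at most the stated value.
\end{proposition}
\begin{proof}
The trivial group is clear. Write $G=C_{q_1}\times\dots\times C_{q_s}$ with prime powers $q_1\le\dots\le q_s$. Then $\alpha(G)\le F:=\sum f(q_i)$. Note that $f(q)\le3q$ always, and $f(q)\le2q$ for $q\ge7$. We find the groups with $F>|G|$. For $s=1$ they are those with $q_1>2$.

Let $s=2$. If $q_1=2$, then $F\le|G|$ unless $q_2$ is $4$ or an odd prime. If $q_1\ge3$ and $q_2\ge7$, then $F\le3q_1+2q_2\le|G|$ unless $G$ is $C_{21}$ or $C_{24}$, and $F=23$ for both. The six groups with $3\le q_1\le q_2\le5$ are in Table \ref{tab}.

Let $s\ge3$. Then $F\le3sq_s\le|G|$ unless $(q_1,\dots,q_{s-1})$ is $(2,2)$, $(2,3)$, $(2,4)$ or $(2,2,2)$. In these cases $f(q_s)\le3q_s$ gives $F\le|G|$ when $q_s\ge4$. Of the five groups that remain, only $C_2^2\times C_3$ and $C_2\times C_3^2$ have $F>|G|$.

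For every exception found, $F$ is the stated value, apart from $C_{12}$ and $C_{15}$, which are covered by Lemma \ref{cyclem}.
\end{proof}

For the lower bounds, let $H$ be an abelian subgroup of $\Aut(\G)$. For an $H$-orbit $X$, let $H_X$ be the common stabiliser of its vertices. For distinct orbits put $H(X,Y)=H/H_XH_Y$, a group whose order divides $|X|$ and $|Y|$. Adjacency between a vertex of $X$ and a vertex of $Y$ is unchanged if either of them is moved by an element of $H_XH_Y$.

\begin{definition}
An orbit $X$ is \emph{long} if $H/H_X$ has exponent greater than $2$. Distinct orbits $X,Y$ are \emph{linked} if $H(X,Y)$ has exponent greater than $2$. A long orbit $X$ is a \emph{hub} if each orbit $Y$ linked to $X$ is linked to no other orbit and satisfies one of the following:
\begin{enumerate}[$a)$]
\item $|H(X,Y)|\in\{3,5\}$;
\item $|H(X,Y)|=4$, and $H(Y,Z)=1$ for all orbits $Z\ne X,Y$.
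\end{enumerate}
\end{definition}

\begin{lemma}\label{centre}
If every involution of $\Aut(\G)$ is central, then no abelian subgroup $H$ has a hub.
\end{lemma}
\begin{proof}
Suppose that $X=Hv$ is a hub. For each orbit $Y=Hw$ linked to $X$, the set $S=\{h\in H\mid v\sim hw\}$ is the preimage of a subset of the cyclic group $H(X,Y)$. By Lemma \ref{subsets} there is $c\in H$ with $cS^{-1}=S$. In case $a)$ we choose $c$ to be a square, as we may because $H(X,Y)$ has odd order. Define $\phi(hv)=h^{-1}v$ on $X$ and $\phi(hw)=ch^{-1}w$ on each such $Y$, and let $\phi$ fix all other vertices.

Within an orbit, $\phi$ preserves adjacency: for instance, $cg^{-1}h^{-1}$ maps the pair $\{gw,hw\}$ to its image under $\phi$. Between $X$ and $Y$ we have
\[
gv\sim hw\iff g^{-1}h\in S\iff cgh^{-1}\in S\iff \phi(gv)\sim\phi(hw).
\]
Any other two orbits $Z,Z'$ are either both fixed pointwise by $\phi$ or not linked. In the latter case $H_ZH_{Z'}$ contains all squares, and it is the whole of $H$ if $Z$ or $Z'$ is of type $b)$. Outside the orbits of type $b)$, the map $\phi$ moves each vertex by a square. So $\phi\in\Aut(\G)$. But $\phi$ is an involution that inverts $H/H_X$, so it is not central.
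\end{proof}

\begin{corollary}\label{moves}
Suppose that every involution of $\Aut(\G)$ is central, and let $H\le\Aut(\G)$ be abelian.
\begin{enumerate}[$i)$]
\item Every long $H$-orbit is linked to another orbit. In particular, an automorphism of order $4$ has at least two $4$-cycles.
\item $H$ moves at least six vertices outside any long orbit.
\item An automorphism of prime-power order $q$ moves at least $f(q)$ vertices.
\end{enumerate}
\end{corollary}
\begin{proof}
A long orbit linked to no other is a hub, which proves $i)$. Suppose that at most five vertices outside a long orbit $X$ are moved. Then at most one other orbit has size $3$ or more, and if it has size $4$, the remaining orbits are trivial. So $X$ is a hub, which proves $ii)$. An automorphism of order $q=p^r>2$ has a $q$-cycle, and the number of other vertices that it moves is a multiple of $p$. So $ii)$ gives $iii)$, the case $q=2$ being trivial.
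\end{proof}

\begin{proposition}\label{ablow}
For each abelian group $G$ listed in Theorem \ref{main}, $\alpha(G)$ is at least the stated value.
\end{proposition}
\begin{proof}
For $C_q$ this is Corollary \ref{moves}, $iii)$. For the other groups, suppose that $\Aut(\G)=G$ and that $\G$ has fewer vertices than stated. We use Lemma \ref{centre} and Corollary \ref{moves} with $H=G$ unless we say otherwise.

\smallskip\noindent\emph{$C_{2p}$.} An element of order $p$ moves at least $f(p)$ of the at most $f(p)+1$ vertices. So there is no orbit of size $2$, exactly $f(p)$ vertices are moved, and by faithfulness there is an orbit of size $2p$. Only $f(p)-2p\le5$ vertices outside it are moved, which is impossible.

\smallskip
For the groups in Table \ref{tab} other than $C_3^2$, the stated value is at most $|G|+6$. Hence these groups have no regular orbit.

\smallskip\noindent\emph{$C_{15}$ and $C_{21}$.} Elements of different prime orders move disjoint sets. This needs $9+15$ and $9+14$ vertices, respectively.

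\smallskip\noindent\emph{$C_{4p}$, $p=3,5$.} There are at most $3p+9$ vertices. There are two orbits of size $4$, and an element of order $p$ moves at least $3p$ other vertices. So the non-trivial orbits have sizes $4,4,p,p,p$ or $4,4,2p,p$. An orbit of size $4$ in the first case, or of size $2p$ in the second, is a hub.

\smallskip\noindent\emph{$C_2^2\times C_3$.} An element of order $3$ moves at least $9$ of the at most $12$ vertices, so no orbit has size $4$. By faithfulness there are two orbits of even size on which $C_2^2$ has different kernels. So the non-trivial orbits have sizes $6,6$ or $6,3,2$, and an orbit of size $6$ is a hub.

\smallskip\noindent\emph{$C_2\times C_4$.} There are two linked orbits $X,Y$. They have size $4$ and a common stabiliser $\la c\ra$. At most three vertices remain, so $c$ interchanges two of them. These form an orbit $Z$ with $G(Y,Z)=1$, and $X$ is a hub.

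\smallskip\noindent\emph{$C_4^2$.} An orbit that is not long is fixed pointwise by all three involutions. The stabiliser of a long orbit contains exactly one involution, and linked orbits share it. By faithfulness at least two involutions arise in this way, each from at least two orbits. As there are at most $19$ vertices, the long orbits are $X,Y$ with stabiliser $\la x\ra$ and $X',Y'$ with stabiliser $\la y\ra$, all of size $4$, where $G=\la x\ra\times\la y\ra$. There is at most one more non-trivial orbit, of size $2$. If it exists, we may assume by symmetry that $x$ moves its vertices. Then $X$ is a hub.

\smallskip
For the last three groups let $P\cong C_p^2$ be the Sylow $p$-subgroup, $p\in\{3,5\}$, and take $H=P$. We make two observations.
\begin{enumerate}[(A)]
\item \emph{If $P$ has no regular orbit, then at least two subgroups of order $p$ occur as stabilisers, each for at least three orbits.} Two occur by faithfulness. Orbits of size $p$ are linked exactly when their stabilisers agree, so a stabiliser occurring once or twice gives a hub.
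\item \emph{If $p=3$ and $X=Pv$ is regular, then no subgroup $K$ of order $3$ fixes all vertices outside $X$.} Suppose that $K$ does. The set $S=\{h\in P\mid v\sim hv\}$ is closed under inversion. So, of the three other subgroups of order $3$, two have their non-identity elements all inside $S$ or all outside $S$. Identify $P$ and $X$ with $\Z_3^2$ so that these two are $\la(1,\pm1)\ra$ and $K=\la(0,1)\ra$. The map $(i,j)\mapsto(i,-j)$ preserves $S$ and moves each vertex of $X$ by an element of $K$. Extended by the identity, it is an automorphism of $\G$ that does not commute with $K$.
\end{enumerate}

\noindent\emph{$C_5^2$ and $C_3^2$.} The first is settled by (A). Let $p=3$, and suppose that $P$ moves fewer than $18$ vertices. By (A) it has a regular orbit $X$. By (B) there are exactly two other non-trivial orbits, and their stabilisers differ. So $X$ is a hub. Thus $P$ moves at least $18$ vertices, which settles $C_3^2$.

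\smallskip\noindent\emph{$C_2\times C_3^2$.} We have just seen that $P$ moves $18$ of the at most $19$ vertices. Take $H=G$ again. There is no orbit of size $2$, so there is an orbit $Y$ of size $6$. If there is an orbit $X$ of size $9$, then the non-trivial orbits have sizes $9,6,3$. The last two are not linked, by (B), so $X$ is a hub. Otherwise (A) shows that $Y$ shares its stabiliser in $P$ with exactly one other orbit, of size $3$, and $Y$ is a hub.
\end{proof}

\section{Proof of Theorem \ref{main}: the bound $\alpha(G)\le|G|$}

By Theorem \ref{grr}, it remains to consider the generalised dicyclic groups and ten further non-abelian groups. We start with the operation that handles the former.

\begin{definition}
A \emph{signed graph} is a graph $\Delta$ with at least $8$ vertices, none isolated, together with disjoint non-empty vertex sets $T^+,T^-$ that some automorphism interchanges. Its \emph{group} $K$ consists of the automorphisms that preserve the pair $\{T^+,T^-\}$. An element of $K$ is \emph{even} if it preserves $T^+$, and \emph{odd} otherwise.
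\end{definition}

Put $c(2)=2$, $c(4)=10$, and $c(m)=3m$ for all other $m\ge3$.

\begin{construction}\label{gadget}
Let $\Delta$ be a signed graph and let $m\ge3$. Add a $2m$-cycle on $\Z_{2m}$. Join its even vertices to all of $V(\Delta)\setminus T^-$ and its odd vertices to all of $V(\Delta)\setminus T^+$. For each $j$ add a \emph{marker}, adjacent to $2j$ and $2j+1$. If $m=4$, identify the markers of opposite edges. The resulting graph $\Delta'$ has $c(m)$ more vertices than $\Delta$.
\end{construction}

\begin{lemma}\label{attach}
We have $\Aut(\Delta')\cong C_m\rtimes K$, where even elements of $K$ centralise $C_m$ and odd elements invert it. With the same sets $T^\pm$, the graph $\Delta'$ is a signed graph with group $\Aut(\Delta')$, in which $C_m$ is even.
\end{lemma}
\begin{proof}
Markers have valency $2$, or $4$ if $m=4$. Vertices of $\Delta$ have valency at least $m+1$, and vertices of the cycle at least $7$. So an automorphism preserves the set of markers, the cycle formed by their neighbours, and $V(\Delta)$. It is determined by its action on the last two.

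On the cycle it permutes the edges $\{2j,2j+1\}$, since these are the edges whose ends share a marker. So it acts there as a rotation $t\mapsto t+2j$ or a reflection $t\mapsto2j+1-t$. These maps form a group $D_{2m}$, and all of them extend to the markers. The rotations preserve the two parity classes and the reflections interchange them. Hence $\Aut(\Delta')$ consists of the pairs $(\delta,k)\in D_{2m}\times K$ in which $\delta$ is a rotation if and only if $k$ is even. This group is $C_m\rtimes K$.
\end{proof}

\begin{proposition}\label{dic}
Let $G$ be generalised dicyclic. If $G$ is listed in Theorem \ref{main}, then $\alpha(G)$ is at most the stated value. Otherwise $\alpha(G)\le|G|$.
\end{proposition}
\begin{proof}
Let $G=\Dic(A,z)$, and write $A$ as a direct product of cyclic groups $\la a_i\ra$ of prime-power order. Among the factors in which $z$ has a non-trivial component, let $\la a_1\ra$ have the least order. Let $y$ be the product of the elements $a_i^{|a_i|/|a_1|}$ over these factors. Then $z\in\la y\ra$, and $y$ can replace $a_1$. So $A=\la y\ra\times X$ and
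\[
G=X\rtimes Q,\qquad Q=\la y,b\ra,
\]
where $Q$ is $C_4$ or generalised quaternion. Put $q=|Q|$ and $k=|X|$.

There is a signed graph $\Delta$ on at most $2q$ vertices with group $Q$ whose even elements form $\la y\ra$. For $q\ge8$, take a connected graph given by Theorem \ref{babai}. A vertex $v$ moved by $z$ has trivial stabiliser, and we put $T^+=\la y\ra v$ and $T^-=b\la y\ra v$. For $q=4$, take the $8$-cycle on $\Z_8$, add the $4$-cycle $0,2,4,6$, and put $T^+=\{0,1,4,5\}$ and $T^-=\{2,3,6,7\}$. The automorphisms of this graph are the maps $t\mapsto\pm t+2j$, and only those with the plus sign preserve $\{T^+,T^-\}$.

Write $X=C_{m_1}\times\dots\times C_{m_s}$ with all $m_i\ge2$. Apply Lemma \ref{attach} once for each $m_i\ge3$; if $q=4$, there is such a factor because $G$ is non-abelian. The factors of order $2$ are direct factors of $G$, and we add them by Lemma \ref{product}. This gives
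\begin{equation}\label{bound}
\alpha(G)\le2q+\sum_ic(m_i)\le2q+3k .
\end{equation}
The right-hand side is at most $qk=|G|$ whenever $(q-3)(k-2)\ge6$. For the other groups, the first inequality in \eqref{bound} gives the following bounds.
\[
\begin{array}{c|cccccccc}
(q,k)&(q,1)&(q,2)&(8,3)&(4,3)&(4,4)&(4,5)&(4,6)&(4,7)\\ \hline
G&Q&Q\times C_2&\Dic_6&\Dic_3&G_{16}&\Dic_5&\Dic_3\times C_2&\Dic_7\\
\text{bound}&2q&2q+2&25&17&18&23&19&29
\end{array}
\]
These are as required, except for $\Dic_7$, which has order $28$.

For this group take a GRR of $D_{14}$ with even valency, by complementing if necessary. Join its seven rotations to $T^+$ and its seven reflections to $T^-$ in the above graph $\Delta$ on $\Z_8$. The new vertices have even valency and the old ones have valency $9$ or $11$, so automorphisms preserve both parts. As at the end of the proof of Lemma \ref{attach}, this graph on $22$ vertices has group $C_7\rtimes C_4=\Dic_7$.
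\end{proof}

Of the ten further groups, $A_4$, $M_{16}$ and $Q_8\times C_3$ belong to the next section.

\begin{proposition}\label{seven}
If $G$ is $D_6$, $D_8$, $D_{10}$, $Q_8\times C_4$, $\Dih(C_3^2)$, $P_{16}$ or $H_{27}$, then $\alpha(G)\le|G|$.
\end{proposition}
\begin{proof}
For the dihedral groups use cycles. Lemma \ref{product} gives $\alpha(Q_8\times C_4)\le16+10$.

\smallskip\noindent\emph{$\Dih(C_3^2)$.} A hexagon with markers on alternate edges, signed by its two parity classes, has $9$ vertices and group $D_6$. Lemma \ref{attach} with $m=3$ gives a graph on $18$ vertices with group $\Dih(C_3^2)$.

\smallskip\noindent\emph{$P_{16}$.} Let $\Delta$ be the graph on $\Z_4\times\Z_2$ in which $(k,0)\sim(l,1)$ when $k\equiv l\pmod2$. Put $\rho(k,j)=(k+1,j)$. For each vertex $u$ add a vertex $u^*$, adjacent to $u$, to $\rho(u)$ and to the two neighbours of $u$ in $\Delta$. Old vertices have valency $6$ and new ones have valency $4$. The neighbours of $u^*$ induce a path with centre $u$ and the isolated vertex $\rho(u)$. So the automorphisms of this $16$-vertex graph correspond to the automorphisms of $\Delta$ that commute with $\rho$. These are the maps $(k,j)\mapsto(k+c_j,j+e)$ with $c_0\equiv c_1\pmod2$. Identifying $(k,j)$ with the vector $(\sqrt{-1})^ke_j\in\mathbb{C}^2$ shows that they form $P_{16}$.

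\smallskip\noindent\emph{$H_{27}$.} Take the incidence graph of the nine points and the nine non-vertical lines of the affine plane $\mathbb{F}_3^2$. For each point $u=(x,y)$ add a vertex $u^*$, adjacent to $u$, to the three points with first coordinate $x+1$, and to the three non-vertical lines through $(x,y+1)$. Make the new vertices a clique. The three classes of vertices have valencies $7$, $6$ and $15$, so an automorphism preserves them, and it is determined by its action on the points.

It permutes the non-vertical lines, and hence also the vertical ones, so it is an affine map $(x,y)\mapsto(\epsilon x+a,\ \delta y+bx+c)$. The neighbourhood of $u^*$ singles out $u$, the next vertical line and the point $(x,y+1)$. So the map is an automorphism exactly when $\epsilon=\delta=1$, and these maps form $H_{27}$.
\end{proof}

\section{Proof of Theorem \ref{main}: the bound $\alpha(G)>|G|$}

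We now determine $\alpha(G)$ for the non-abelian exceptions. Two lemmas supply the unwanted automorphisms.

\begin{lemma}\label{extend}
Let $H\le\Aut(\G)$, let $X=Hv$, and let $\sigma$ be an automorphism of $H$ with $\sigma(H_v)=H_v$. Define $\phi$ on $X$ by $\phi(hv)=\sigma(h)v$.
\begin{enumerate}[$i)$]
\item If $\phi$ preserves the set of neighbours of $v$ in $X$, then $\phi\in\Aut(\G[X])$.
\item Let $Y\ne X$ be an orbit on which $H$ acts as a cyclic group of order $m\le5$, and suppose that $\sigma$ induces the identity or inversion on this quotient. Then $\phi$ extends to $Y$ so as to preserve adjacency within $Y$ and between $X$ and $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i)$, we have $gv\sim hv\iff v\sim g^{-1}hv\iff v\sim\sigma(g)^{-1}\sigma(h)v$. For $ii)$, identify $Y$ with $\Z_m$, where $h$ acts as translation by $\pi(h)$. If $S$ is the set of neighbours of $v$ in $Y$, then that of $hv$ is $S+\pi(h)$. If $\pi\sigma=\pi$, extend $\phi$ by the identity. If $\pi\sigma=-\pi$, extend it by a reflection preserving $S$. This maps $S+\pi(h)$ to $S-\pi(h)$, and it is an automorphism of the circulant graph $\G[Y]$.
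\end{proof}

The group $\Dic(A,z)$ has an automorphism $\iota$ that fixes each element of $A$ and sends each $h\notin A$ to $zh=h^{-1}$.

\begin{lemma}\label{twist}
Suppose that every involution of $\Aut(\G)$ is central, and let $H=\Dic(A,z)\le\Aut(\G)$. If $z$ moves $v$, then there is a vertex $u\notin Hv$ with $z\notin H_uH_v$. In particular, $z$ moves vertices in at least two $H$-orbits.
\end{lemma}
\begin{proof}
As $z\notin H_v$, the group $H_v$ lies in $A$, so it is normal in $H$. Since $v\sim hv$ if and only if $v\sim h^{-1}v$, Lemma \ref{extend} shows that $\phi(hv)=\iota(h)v$ is an automorphism of $\G[Hv]$. It sends each vertex $w$ to $w$ or $zw$.

Suppose that $z\in H_uH_v$ for all $u\notin Hv$. Then $zw\in H_uw$ for each $w\in Hv$, so $u$ is adjacent to both or neither of $w$ and $zw$. Hence $\phi$, extended by the identity, is an involution in $\Aut(\G)$. It fixes $v$ and moves $bv$, so it is not central.
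\end{proof}

\begin{proposition}\label{central}
The values in Theorem \ref{main} are correct for $Q_{2^r}$, $Q_{2^r}\times C_2$, $G_{16}$, $\Dic_3$, $\Dic_5$, $\Dic_6$ and $Q_8\times C_3$.
\end{proposition}
\begin{proof}
The upper bounds come from Proposition \ref{dic} and, for $Q_8\times C_3$, Lemma \ref{product}. Suppose that $\Aut(\G)=G$ and that $\G$ has fewer vertices than stated. All involutions of $G$ are central, so Corollary \ref{moves} and Lemma \ref{twist} apply. For the first three cases let $v$ be any vertex moved by $z$, and let $u$ be given by Lemma \ref{twist} with $H=G$.

\smallskip\noindent\emph{$Q_{2^r}$.} Every non-trivial subgroup contains $z$, so $Gu$ and $Gv$ are regular orbits. This needs $2|G|$ vertices.

\smallskip\noindent\emph{$Q_{2^r}\times C_2$.} Let $c$ generate $C_2$. The subgroups not containing $z$ are $1$, $\la c\ra$ and $\la cz\ra$. There are at most $|G|+1$ vertices, so $G_u$ and $G_v$ have order $2$, and they are equal because $z\notin G_uG_v$. Their generator fixes $|G|$ vertices, and hence all vertices, which is absurd.

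\smallskip\noindent\emph{$G_{16}$.} Here $z=b^2$, and the subgroups not containing $z$ are the normal subgroups $1$, $\la x^2z\ra$, $\la x^2\ra$, $\la x\ra$ and $\la xz\ra$. There are at most $17$ vertices, so $G_u$ and $G_v$ are non-trivial. If $G_v=\la x^2z\ra$, then $x^2\notin G_u$, so $G_u=G_v$ and $x^2z$ fixes $16$ vertices, which is absurd. Hence $x^2$ fixes every vertex moved by $z$.

As $x$ has at least two $4$-cycles, $z$ moves at most $9$ vertices. So $Gu$ and $Gv$ have size $4$. Since $z\notin G_uG_v$, they have the same stabiliser, $\la x\ra$ or $\la xz\ra$. Its generator moves at most $9<f(4)$ vertices, a contradiction.

\smallskip\noindent\emph{The last four groups.} Each has a unique involution $z$, a unique subgroup $\la x\ra$ of odd prime order $p$, and a Sylow $2$-subgroup $Q$ equal to $C_4$ or $Q_8$. The stated value is $2|Q|+3p$. By Corollary \ref{moves}, $x$ moves at least $3p$ vertices. The involution $z$ moves at least $2|Q|$, by Corollary \ref{moves} if $Q=C_4$ and by Lemma \ref{twist} with $H=Q$ otherwise. So some vertex $v$ is moved by both, and its orbit is regular.

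If $|G|=24$, then $\G$ is a GRR, contrary to Theorem \ref{grr}. If $G=\Dic_p$, then by Lemma \ref{twist} $z$ moves the vertices of a second orbit $Y$, and $|Y|\ge4$. From $4p+4<8+3p$ we get $p=3$, $|Y|=4$ and $V(\G)=Gv\cup Y$. Now $G$ acts on $Y$ as $G/\la x\ra\cong C_4$, which $\iota$ inverts. Lemma \ref{extend} with $\sigma=\iota$ gives a non-trivial automorphism of $\G$ fixing $v$, although $G_v=1$.
\end{proof}

\begin{proposition}\label{mod}
We have $\alpha(M_{16})=18$.
\end{proposition}
\begin{proof}
Suppose that $\Aut(\G)=G=M_{16}$ and that $\G$ has at most $17$ vertices. A regular orbit would induce a GRR, so there is none. Put $z=a^4$. The non-trivial subgroups not containing $z$ are the conjugates $\la b\ra$ and $\la bz\ra$. So the vertices moved by $z$ form one or two orbits of size $8$. Label them $\Z_8$ and $\Z_8'$, with $a$ acting as $k\mapsto k+1$ and $b$ as $k\mapsto5k$. We are free to shift the labels of $\Z_8'$ by an even number. Let $S=\{k\mid0\sim k'\}$, so that $5S=S$; if there is only one such orbit, put $S=\emptyset$.

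Let $\phi$ act as $z$ on $B=\{0,4,0',4'\}$ and fix all other vertices. Then $\phi\notin G$, because it fixes $2$ and moves $0$, while $G_0=G_2$. A vertex with an odd label is fixed by $bz$, which acts on $B$ as $z$ does. A vertex outside the two orbits is fixed by $z$. Within an orbit, the differences $2$ and $6=-2$ are both edges or both non-edges. So $\phi$ is an automorphism unless $S$ contains exactly one of $2$ and $6$.

Hence it does. After shifting the labels by $2$, the same argument shows that $S$ contains exactly one of $0$ and $4$. So we may shift the labels to make the even part of $S$ equal to $\{0,2\}$. The odd part is a union of the sets $\{1,5\}$ and $\{3,7\}$, so $S=2-S$. Then $k\mapsto-k$, $k'\mapsto(2-k)'$ defines an automorphism that inverts $a$. But the only conjugates of $a$ are $a$ and $a^5$.

For the upper bound, take the graph on $\Z_8\cup\Z_8'\cup\{\infty,\infty'\}$ with edges
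\[
k\sim k+1,\qquad k'\sim(k+3)',\qquad k\sim(k+s)'\ \ (s=0,1,3),\qquad k\sim\infty,\qquad k'\sim\infty'.
\]
Let $a$ add $1$ to all labels, and let $b$ interchange $k$ with $(5k)'$ and $\infty$ with $\infty'$. These are automorphisms, and they generate $M_{16}$. Only $\infty$ and $\infty'$ have valency $8$, so every automorphism fixes both, possibly after composition with $b$. It then acts on the cycle $\Z_8'$ as a translation or a reflection, and it permutes the translates of $\{0,1,3\}$. By Lemma \ref{subsets} it is a power of $a$.
\end{proof}

\begin{proposition}\label{alt}
We have $\alpha(A_4)=16$.
\end{proposition}
\begin{proof}
Suppose that $\Aut(\G)=G=A_4$ and that $\G$ has at most $15$ vertices. Let $T$ be the Klein subgroup. The non-trivial orbits have size $3$, $4$, $6$ or $12$, and $G$ acts on those of size $3$ as $G/T\cong C_3$.

\smallskip\noindent\textbf{Case 1:} there is a regular orbit $Gv$. Let $S=\{g\in G\mid v\sim gv\}$, and let $S_4$ act by conjugation. The set $S\cap T$ is preserved by a subgroup $D$ of order $8$. The set $S\setminus T$ consists of inverse pairs of $3$-cycles, so it is determined by their set of fixed points, a subset of $\{1,2,3,4\}$. This subset has at most $6$ images, so some non-identity element of $D$ preserves $S$. There is at most one other non-trivial orbit, and it has size $3$. Lemma \ref{extend} now gives a non-trivial automorphism fixing $v$, although $G_v=1$.

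\smallskip\noindent\textbf{Case 2:} there is an orbit of size $4$. Then at most one orbit has size $6$, and none has size $12$. Identify each orbit of size $4$ with $\{1,2,3,4\}$, and the orbit of size $6$ with the $2$-subsets of this set. Let $\phi$ act on these orbits as the transposition $(1\,2)$. Every unordered pair of their vertices is preserved by some transposition, so $\phi$ agrees on that pair with an element of $A_4$. Thus $\phi$ preserves adjacency among these vertices.

Between orbits of coprime sizes there are all edges or none. So, if no orbit has size $6$, we may extend $\phi$ by the identity. Otherwise at most one orbit has size $3$, and we extend $\phi$ to it by Lemma \ref{extend}, $ii)$, with $v=\{1,2\}$ and $\sigma$ conjugation by $(1\,2)$. The resulting automorphism induces a transposition on an orbit of size $4$, so it is not in $G$.

\smallskip\noindent\textbf{Case 3:} all orbits have size $1$, $3$ or $6$. Then $T_u\ne1$ for every vertex $u$, and some orbit has size $6$. Let $s,t\in T$ be distinct involutions, and let $B=\{v\mid T_v=\la t\ra\}$. Each vertex outside $B$ is fixed by $s$ or $st$, and these act alike on $B$. So the map that acts as $s$ on $B$ and fixes all other vertices is an automorphism. It induces a transposition on an orbit of size $6$, which no element of $G$ does.

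\smallskip
For the upper bound, start with $K_4$. For each of its six edges add a vertex adjacent to the two ends. The stabiliser in $S_4$ of the undirected path $1,2,3,4$ is $\la(1\,4)(2\,3)\ra\le A_4$. So the $A_4$-orbit of this path consists of six paths, and no odd permutation preserves it. For each of these paths add a vertex adjacent to the three vertices that represent its edges. The three classes of vertices have valencies $6$, $5$ and $3$. Hence the automorphisms of this $16$-vertex graph are the permutations of $K_4$ that preserve the set of six paths, and they form $A_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{abup} and \ref{ablow} cover the abelian groups. The non-abelian groups listed in the theorem are covered by Propositions \ref{central}, \ref{mod} and \ref{alt}. By Theorem \ref{grr}, any other non-abelian group has a GRR or falls under Proposition \ref{dic} or \ref{seven}, so it satisfies $\alpha(G)\le|G|$.
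\end{proof}

\begin{thebibliography}{99}
\bibitem{Arl} W. C. Arlinghaus, \emph{The classification of minimal graphs with given abelian automorphism group}, Mem. Amer. Math. Soc. 57 (1985), no. 330.
\bibitem{Bab} L. Babai, \emph{On the minimum order of graphs with given group}, Canad. Math. Bull. 17 (1974), 467--470.
\bibitem{Dau} P. Daugulis, \emph{Graphs with $2^n+6$ vertices and cyclic automorphism group of order $2^n$}, arXiv:1501.06937.
\bibitem{Del} D. Deligeorgaki, \emph{Smallest graphs with given automorphism group}, arXiv:2108.10384.
\bibitem{Fru} R. Frucht, \emph{Herstellung von Graphen mit vorgegebener abstrakter Gruppe}, Compositio Math. 6 (1939), 239--250.
\bibitem{God} C. D. Godsil, \emph{GRRs for nonsolvable groups}, in: Algebraic Methods in Graph Theory (Szeged, 1978), Colloq. Math. Soc. J\'anos Bolyai 25, North-Holland, 1981, 221--239.
\bibitem{GGL} C. Graves, S. J. Graves and L.-K. Lauderdale, \emph{Smallest graphs with given generalized quaternion automorphism group}, J. Graph Theory 87 (2018), 430--442.
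\bibitem{GK} M. Grech and A. Kisielewicz, \emph{Abelian permutation groups with graphical representations}, arXiv:1910.11816.
\bibitem{Het} D. Hetzel, \emph{\"Uber regul\"are graphische Darstellung von aufl\"osbaren Gruppen}, Diplomarbeit, Technische Universit\"at Berlin, 1976.
\bibitem{Hus} P. E. Huston, \emph{On edge-minimization of vertex minimal graphs with dicyclic automorphism group}, honors thesis, Otterbein University.
\bibitem{Sab} G. Sabidussi, \emph{On the minimum order of graphs with given automorphism group}, Monatsh. Math. 63 (1959), 124--127.
\bibitem{SM} K. Sahu and R. Mehatari, \emph{On minimal graphs, fixing sets and base size sets for hamiltonian groups}, arXiv:2601.21575.
\bibitem{Wat} M. E. Watkins, \emph{Graphical regular representations of alternating, symmetric, and miscellaneous small groups}, Aequationes Math. 11 (1974), 40--50.
\end{thebibliography}

\end{document}
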